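\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}

\title[Class group exponents of abelian fields and CM fields]
{The exponent of the class group\\ of abelian fields and CM fields}
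\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the class group of every imaginary abelian field of absolute
discriminant $\Delta$ has exponent $\gg\log\Delta/(\log\log\Delta)^5$,
uniformly in the degree. Under GRH we obtain the bound
$(\log\Delta)^{1-o(1)}$ for all CM fields. In both cases the best previous
uniform bound was $(\log\Delta)^{1/2-o(1)}$. For arbitrary abelian fields,
real ones included, we show that the exponent tends to infinity with the
number of generators of the Galois group.
\end{abstract}

\maketitle

\section{Introduction}
Which number fields have a class group of small exponent?
For a number field $K$ let $d$ denote the degree, $\Delta$ the absolute value
of the discriminant, and $E(K)$ the exponent of the class group $\Cl(K)$.
We call $K$ an $n$-quadratic field if it is Galois over $\Q$ with group
$C_2^n$. Yamamura \cite{Yamamura} finds the imaginary abelian fields with
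$E(K)=1$. Under the extended Riemann hypothesis, Elsenhans, Kl\"uners and
Nicolae \cite{EKN} find the imaginary quadratic fields with $E(K)\le5$ or
$E(K)=8$, and Kl\"uners and Komatsu \cite{KK} find the imaginary
$n$-quadratic fields with $E(K)=3$ or $5$.
The last classification rests on two general facts.

The first is the conditional bound
\begin{equation}\label{BKW}
E(K)\gg\frac{\log\Delta}{\log\log\Delta}
\end{equation}
of Boyd and Kisilevsky \cite{BK} and Weinberger \cite{Weinberger} for
imaginary quadratic fields. Louboutin and Okazaki \cite{LO} extend it to CM
fields of fixed degree and ask what happens when the degree varies.
Amoroso and Dvornicich \cite{AD03} (see also
\cite[Th\'eor\`eme 1.1]{Amoroso}) prove for all CM fields, under the Riemann
hypothesis for $\zeta_K$, that
\begin{equation}\label{ADbound}
E(K)\gg_\varepsilon
\frac{\max\{d^{-1}\log\Delta-\log d,\ d^{1-\varepsilon}\}}{\log\log\Delta}.
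\end{equation}
For abelian fields their height bound \cite{AD00} allows $\varepsilon=0$.
These arguments only need a zero-free half-plane. Such a half-plane is given
by OpenAI \cite{OpenAI} for Dirichlet $L$-functions and by Liu \cite{Liu} for
all Hecke characters of finite order, so \eqref{BKW} and \eqref{ADbound} no
longer need a hypothesis. For other consequences for class groups see
\cite{FSW}. However, in terms of $\Delta$ alone, \eqref{ADbound} gives only
$(\log\Delta)^{1/2-\varepsilon}$, even for $n$-quadratic fields.

The second fact is Fr\"ohlich's theorem \cite[Theorem 5.2]{Froehlich}.
For an abelian field $K$ let $\nu(K)$ be the minimal number of generators of
$\Gal(K/\Q)$. If $d$ is a power of a prime $p$ and the narrow class number is
prime to $p$, then $\nu(K)\le3$. For large $\nu(K)$ there are lower bounds
for the $p$-rank of the class group (cf.\ \cite{Cornell}), but these leave
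open whether its $p$-part can have exponent $p$.

We extend both facts. First we carry \eqref{BKW} over to fields of arbitrary
degree with a small loss. In effect, the maximum in \eqref{ADbound} becomes a
product. All implied constants in this paper are effective, and they are
absolute unless a dependence is indicated.

\begin{theorem}\label{mainAb}
(1) For every imaginary abelian field $K$ we have
\[E(K)\gg\frac{\log\Delta}{(\log\log\Delta)^5}.\]
(2) Let $K$ be a normal CM field whose Galois group modulo its centre has
exponent $s$. Then $E(K)\gg_s\log\Delta/(\log\log\Delta)^{2s+3}$.
\end{theorem}

For $1/2\le\theta<1$ we say that a CM field $K$ satisfies
${\rm H}(\theta)$ if $L(z,\chi)\ne0$ for $\Rea z>\theta$ whenever $\chi$ is
a Hecke character of $K$ of conductor $1$ with
\begin{equation}\label{type}
\chi((\beta))=\prod_{v\mid\infty}(\beta_v/|\beta_v|)^{\ell_v},
\qquad \ell_v\in\Z.
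\end{equation}
The generalized Riemann hypothesis (GRH) for Hecke $L$-functions gives
${\rm H}(1/2)$.

\begin{theorem}\label{mainCM}
Let $K$ be a CM field satisfying ${\rm H}(\theta)$.\newline
(1) We have
\[E(K)\gg_\theta\frac{\log\Delta}{\exp(8\sqrt{\log d})\,\log\log\Delta}.\]
In particular, $E(K)\gg_{\theta,\varepsilon}(\log\Delta)^{1-\varepsilon}$
for every $\varepsilon>0$.\newline
(2) If $\Delta\ge d^{2d}$, then
$E(K)\gg_\theta\log\Delta/(\log d\,\log\log\Delta)$.
\end{theorem}

Next we extend Fr\"ohlich's bound to every exponent. Here $K$ may be real,
and no information on zeros is used.

\begin{theorem}\label{mainRank}
Let $K$ be an abelian field.\newline
(1) Let $p$ be a prime, $n$ the $p$-rank of $\Gal(K/\Q)$, and $p^e$ the exact
power of $p$ dividing $E(K)$. Then $n<t+t^5p^{2t+2}$ with $t=2e+17$.\newline
(2) We have $\nu(K)\ll E(K)^{41}$.\newline
(3) Every $n$-quadratic field has an ideal class whose order is a power of
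$2$ and is $\gg n^{1/5}$.
\end{theorem}

\begin{remark}
Theorem~\ref{mainAb} uses the preprint \cite{Liu}, in the form of
Theorem~\ref{LiuThm} below, and no hypothesis. Theorem~\ref{mainCM} is
conditional, because \cite{Liu} does not cover characters of infinite order.
We obtain nothing new for $d=2$, and the power of $\log\Delta$ in these two
theorems cannot be raised without improving \eqref{BKW}.
\end{remark}

\begin{remark}
An abelian field of conductor $f$ satisfies $f^{d/2}\le\Delta\le f^d$.
Thus every imaginary $n$-quadratic field has
$E(K)\gg2^n\log f/(n+\log\log f)^5$.
\end{remark}

\begin{remark}
For function fields the power $1/2$ cannot be improved, although the Riemann
hypothesis holds there. Fix $p$ and let $q$ run over the powers of $p$.
The Hermitian curve $y^q+y=x^{q+1}$ over $\F_p$ has genus $q(q-1)/2$, and its
class group is killed by $q+1$.
\end{remark}

As in \cite{AD03}, a small exponent gives many elements $\gamma\in K$ with
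$\gamma\bar\gamma=1$ and small denominators. Spanning $K$ by the powers of one
such element loses a factor $d$. We span $K$ by monomials of low degree in
several of them. The difficulty is to prove that these monomials do span $K$,
and we deduce this from the distribution of the $\gamma$. We use a small
prime for Theorem~\ref{mainAb} and the infinite places for
Theorem~\ref{mainCM}. The proof of Theorem~\ref{mainRank} in
Section~\ref{secRank} is independent of the other sections.

\section{Elements of absolute value one with small denominators}

In Sections 2--4 let $K$ be a CM field with ring of integers $\OO$, and put
$U=\{\gamma\in K\mid\gamma\bar\gamma=1\}$. All conjugates of an element of
$U$ have absolute value $1$. We shall often use Minkowski's bound
$d\ll\log\Delta$ and the inequality $\log\log\Delta\ge\log\log3>0$.

Fix an integer $m\ge1$. Let $H$ be the group of fractional ideals whose
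$m$-th power is principal. Its index $h_m$ in the group of all fractional
ideals is the number of $m$-th powers in $\Cl(K)$. We shall bound
\[M=m\log(h_m\log\Delta)\]
from below. For $m=E(K)$ we have $M=E(K)\log\log\Delta$.
If $m>\log\Delta$, then $M\gg\log\Delta$ and all our bounds are trivial.
Therefore we assume $m\le\log\Delta$.

Let $\Gamma$ be the group of pairs $(\fa,\gamma)\in H\times U$ with
$(\gamma)=(\fa/\bar\fa)^m$. If $\fa^m=(\alpha)$, then
$(\fa,\alpha/\bar\alpha)\in\Gamma$. So $\Gamma\to H$ is surjective. By
Kronecker's theorem its kernel is the group $\mu(K)$ of roots of unity.

\begin{theorem}[Liu {\cite[Main theorem]{Liu}}]\label{LiuThm}
For every number field and every Hecke character $\chi$ of finite order of
that field, $L(z,\chi)$ has no zero with $\Rea z>7/8$.
\end{theorem}

Any fixed constant less than $1$ would serve us as well, for example the
earlier value $31/32$ of Cureton and Thorner quoted in \cite{Liu}.

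We call a prime ideal of $K$ good if it is unramified over $\Q$ and has prime
norm. Fix a smooth function $w\ge0$ with support in $[1,2]$ and integral $1$.
The next lemma is standard. We include the proof since uniformity in $d$
matters.

\begin{lemma}\label{primesum}
Let $\chi$ be a primitive Hecke character of conductor $\ff$ which satisfies
\eqref{type} for $\beta\equiv1\bmod\ff$. Assume $L(z,\chi)\ne0$ for
$\Rea z>\theta$, where $1/2\le\theta<1$. Then for $x\ge2$
\[\sum_{\fp\text{ good}}\chi(\fp)\,w(N\fp/x)\log N\fp
=\delta_\chi x+O(x^\theta\mathcal L),\quad
\mathcal L=\log(\Delta N\ff)+\sum_{v\mid\infty}\log(2+|\ell_v|),\]
where $\delta_\chi=1$ for trivial $\chi$ and $\delta_\chi=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\tilde w$ be the Mellin transform of $w$. By the explicit formula, the
corresponding sum over all powers of prime ideals equals
$\delta_\chi x-\sum_\rho\tilde w(\rho)x^\rho$, where $\rho$ runs over all
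zeros of $L(z,\chi)$. There are $O(\mathcal L+d\log(2+|y|))$ nontrivial zeros
with $|{\rm Im}\,\rho-y|\le1$, with an absolute constant
\cite[Proposition 5.7]{IK}. Since $d\ll\mathcal L$ and $\tilde w$ decays
rapidly, they contribute $O(x^\theta\mathcal L)$. The trivial zeros are among
the points $-|\ell_v|/2-j$ with $v\mid\infty$ and $j\ge0$, and they
contribute $O(d)$.

Prime powers whose norm is not prime lie above primes $p\le\sqrt{2x}$ and
contribute $O(d\sqrt x)$. Ramified prime ideals divide the different and
contribute $O(\log\Delta)$.
\end{proof}

\begin{definition}
An $x$-pair is a pair $(\fp,\gamma)\in\Gamma$ where $\fp$ is good and
$x\le N\fp\le2x$. A random $x$-pair is one chosen with probability
proportional to $w(N\fp/x)\log N\fp$. We write $\mathbf E$ for the
expectation.
\end{definition}

Given $B\ge2$, we consider two kinds of characters $\eta$.
\begin{itemize}
\item[(a)] $\eta$ is a character of $(\OO/q^2\OO)^\times$ for a prime
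$q\le B$, and $\eta(\beta/\bar\beta)^m\ne1$ for some $\beta$ prime to $q$.
In this case we put $\theta=7/8$.
\item[(b)] $\eta(\gamma)=\prod_\sigma\sigma(\gamma)^{k_\sigma}$, where
$\sigma$ runs over the embeddings $K\to\C$, the $k_\sigma$ are integers with
$|k_\sigma|\le B$, and $k_\sigma\ne k_{\bar\sigma}$ for some $\sigma$.
In this case we assume ${\rm H}(\theta)$.
\end{itemize}

\begin{proposition}\label{equi}
Put $x=(CB^2mh_m\log\Delta)^{1/(1-\theta)}$ with a sufficiently large
absolute constant $C$. Then the $x$-pairs have positive total weight, and
$|\mathbf E\,\eta(\gamma)|\le1/B$ for all $\eta$ of the kind considered.
\end{proposition}

\begin{proof}
In case (a) we only use ideals prime to $q$. This loses no $x$-pair, since
$x>B$. Let $S(\eta)$ be the sum of $\eta(\gamma)w(N\fp/x)\log N\fp$ over all
$x$-pairs, divided by $|\mu(K)|$. If $\eta$ is nontrivial on $\mu(K)$, then
$S(\eta)=0$.

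Otherwise $\fa\mapsto\eta(\gamma)$ is a well defined character of $H$.
It has $h_m$ extensions $\chi$ to the group of ideals, and their sum vanishes
outside $H$. Each of them satisfies
$\chi((\beta))=\eta(\beta/\bar\beta)^m$. In case (a) it is a nontrivial ray
class character modulo $q^2$. In case (b) it is a nontrivial character of the
form \eqref{type} with $\ell_v=2m(k_\sigma-k_{\bar\sigma})$. In both cases
$\mathcal L\ll Bm\log\Delta$, so Lemma~\ref{primesum} gives
\[h_mS(\eta)\ll h_mx^\theta Bm\log\Delta=x/(CB).\]
In the same way, the class group characters which are trivial on $H$ give
$h_mS(1)=x+O(x/(CB))$. Now use $\mathbf E\,\eta(\gamma)=S(\eta)/S(1)$.
\end{proof}

We shall always have $B\ll\log\Delta$. Then the number $x$ of
Proposition~\ref{equi} satisfies
\begin{equation}\label{xM}
x>B\quad\text{and}\quad m\log(2x)\ll_\theta M.
\end{equation}
The following lemma is the argument behind Silverman's inequality
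\cite{Silverman}.

\begin{lemma}\label{disc}
Let $\fb$ be an integral ideal such that $U\cap\fb^{-1}$ spans $K$ over $\Q$.
Then $\log\Delta\le d\log d+2\log N\fb$.
\end{lemma}

\begin{proof}
Choose a basis $u_1,\dots,u_d$ of $K$ in $U\cap\fb^{-1}$. It generates a
sublattice of $\fb^{-1}$, so $|\det(\sigma u_j)|\ge\sqrt\Delta/N\fb$.
By Hadamard's inequality, $|\det(\sigma u_j)|\le d^{d/2}$.
\end{proof}

\section{The case of abelian fields}

We prove part (2) of Theorem~\ref{mainAb}. Part (1) is the case $s=1$.
Let $G=\Gal(K/\Q)$, and let $c\in G$ be complex conjugation, which is
central. Let $q$ be the least prime not dividing $md$. Then $q$ is odd and
\begin{equation}\label{qsize}
q\ll\log(md)\ll\log\log\Delta.
\end{equation}
Fix a prime ideal $\fq\mid q$ and $\pi\in\fq\setminus\fq^2$. Put
$F=\OO/\fq$, and let $\fr$ be the product of all prime ideals above $q$.
The inertia group $I$ of $\fq$ has order prime to $q$. Hence the character
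$\omega:I\to F^\times$, $\iota\mapsto\iota(\pi)/\pi$, is injective.

Let $\varphi$ be the $s$-th power of a Frobenius element of $\fq$, and put
$r=q^s$. Since $\varphi$ is central, we have
$\varphi(\beta)\equiv\beta^r\bmod\fr$ for all $\beta\in\OO$. Conjugation by
$\varphi$ acts on $I$ as the $r$-th power, so $|I|$ divides $r-1$.
In particular $\fr^r\subseteq q\OO$.

For $\beta\in K^\times$ prime to $q$ and $\sigma\in G$ we define
\[\delta(\beta)=\varphi(\beta)\beta^{-r}\equiv1\bmod\fr,\qquad
\xi_\sigma(\beta)=\frac{\sigma\delta(\beta)-1}{\pi}\bmod\fq.\]
Then $\xi_\sigma$ is a homomorphism from $(\OO/q^2\OO)^\times$ to the additive
group of $F$. Since $\varphi$ is central and acts on $F$ as the $r$-th power,
we have
\begin{equation}\label{frob}
\frac{\sigma(\varphi^j\delta(\beta)-1)}{\pi}\equiv
u_j\,\xi_\sigma(\beta)^{r^j}\bmod\fq,
\end{equation}
where $u_j=\varphi^j(\pi)/\pi$ is a unit at $\fq$ independent of $\sigma$.
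This congruence lets us replace large powers by conjugates, which do not
increase the norm of the denominator.

Call $\sigma,\tau\in G$ equivalent if
$\xi_\sigma(\beta/\bar\beta)=\xi_\tau(\beta/\bar\beta)$ for all $\beta$ prime
to $q$.

\begin{lemma}\label{classes}
Every equivalence class has at most two elements.
\end{lemma}

\begin{proof}
For $\sigma\in G$ consider the nonzero map $\lambda_\sigma:\fr\to F$,
$z\mapsto\sigma(z)/\pi$. We have
$\lambda_{\iota\sigma}=\omega(\iota)\lambda_\sigma$ for $\iota\in I$.
For $\beta=1+z$ with $z\in\fr$ we have
$\delta(\beta/\bar\beta)\equiv1+\varphi(z-\bar z)\bmod\fr^2$.
So if $\sigma$ and $\tau$ are equivalent, then
\[\lambda_\sigma-\lambda_{c\sigma}-\lambda_\tau+\lambda_{c\tau}=0.\]
Now $\lambda_\sigma(bz)=\sigma(b)\lambda_\sigma(z)$ for $b\in\OO$. The ring
homomorphisms $b\mapsto\sigma(b)\bmod\fq$ belonging to distinct cosets
$I\sigma$ are distinct, hence linearly independent over $F$. Therefore the
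terms of the relation with index in $I\sigma$ already have sum zero.

If $c\in I$, then $\omega(c)=-1$ and the relation reads
$2\lambda_\sigma=2\lambda_\tau$. This forces $\tau\in I\sigma$ and then
$\tau=\sigma$. If $c\notin I$, then $c\sigma\notin I\sigma$, and exactly one
of $\tau,c\tau$ has the form $\iota\sigma$ with $\iota\in I$. In the first
case $\omega(\iota)=1$ and $\tau=\sigma$. In the second case
$\omega(\iota)=-1$, which determines $\tau$.
\end{proof}

\begin{proposition}\label{propAb}
We have $\log\Delta\ll q^{2s}(\log d)^2M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{classes} there is a set $\Sigma\subseteq G$ of at least $d/2$
pairwise inequivalent elements. Take $x$ as in Proposition~\ref{equi} with
$B=q$. For $\sigma\ne\tau$ in $\Sigma$, compose $\xi_\sigma-\xi_\tau$ with an
additive character of $F$ so that the result $\eta$ is nontrivial on some
$\beta/\bar\beta$. Since $\eta$ has order $q$ and $q\nmid m$, it is of kind
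(a). Thus $|\mathbf E\,\eta(\gamma)|\le1/3$, and a random $x$-pair satisfies
$\xi_\sigma(\gamma)=\xi_\tau(\gamma)$ with probability at most $2/3$.

Put $n=\lceil5\log d\rceil$, so that $d^2(2/3)^n<1$. By making $n$ independent
choices, we find $x$-pairs $(\fp_i,\gamma_i)$ such that the points
\[y_\sigma=(\xi_\sigma(\gamma_1),\dots,\xi_\sigma(\gamma_n))\in F^n
\qquad(\sigma\in\Sigma)\]
are distinct. Put $J=\lceil\log d\rceil$, so that $r^J\ge d$, and put
$\delta_{ij}=\varphi^j\delta(\gamma_i)\in U$ for $1\le i\le n$ and
$0\le j<J$. The denominator of the ideal $(\delta_{ij})$ is prime to $q$ and
has norm at most $(2x)^{m(r+1)}$.

Let $V$ be the $\Q$-span of the monomials $\prod\delta_{ij}^{a_{ij}}$ with
$0\le a_{ij}<r$. It contains the elements
$v_a=\prod(\delta_{ij}-1)^{a_{ij}}$. In the matrix
$(\sigma v_a)_{\sigma\in\Sigma,a}$ divide the column $a$ by
$\pi^{\sum a_{ij}}\prod u_j^{a_{ij}}$ and reduce modulo $\fq$.
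By \eqref{frob} the entries become
\[\prod_{i=1}^n\xi_\sigma(\gamma_i)^{b_i},\qquad b_i=\sum_ja_{ij}r^j.\]
These are the values at the $y_\sigma$ of all monomials of degree less than
$r^J$ in each variable. Every function on at most $d$ distinct points of $F^n$
is given by a polynomial of degree less than $d$. So the reduced matrix has
rank $|\Sigma|$, and it follows that $\dim V\ge d/2$.

The prime below $\fp_1$ splits completely in $K$, and
$(\gamma_1)=(\fp_1/\bar\fp_1)^m$. Hence no $\sigma\ne1$ fixes $\gamma_1$, and
$K=\Q(\gamma_1)$. So either $V=K$ or $\gamma_1V\not\subseteq V$. In both cases
$V'=V+\gamma_1V$ has dimension greater than $d/2$. The products of two
elements of $V'$ span $K$. Indeed, if a linear form $\lambda\ne0$ vanished on
them, then $V'$ would be totally isotropic for the nondegenerate form
$\lambda(yz)$, which is impossible.

Thus $K$ is spanned by monomials of degree at most $2(r-1)$ in each
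$\delta_{ij}$ and at most $2$ in $\gamma_1$. They have a common denominator
$\fb$ with $\log N\fb\le2r^2nJm\log(2x)$. Lemma~\ref{disc} and \eqref{xM} give
\begin{equation}\label{almost}
\log\Delta\le d\log d+O(r^2(\log d)^2M).
\end{equation}

It remains to bound $d$, which we do as in \cite{AD00} and \cite{ADZ}.
Let $\fc$ be the denominator of $\delta=\delta(\gamma_1)$. Since $\delta$ has
negative valuation at $\fp_1$, we have $\delta^r\ne1$. Moreover
$\delta^r-1\equiv(\delta-1)^r\equiv0\bmod q$, so that
$\delta^r-1\in q\fc^{-r}$. Hence
\[q^dN\fc^{-r}\le|N_{K/\Q}(\delta^r-1)|\le2^d.\]
As $q\ge3$, this gives $d\ll r\log N\fc\ll r^2M$. Together with
\eqref{almost} this proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainAb}]
Take $m=E(K)$ in Proposition~\ref{propAb}, and use \eqref{qsize} and
$\log d\ll\log\log\Delta$.
\end{proof}

\section{The case of CM fields under ${\rm H}(\theta)$}

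In this section $K$ is any CM field satisfying ${\rm H}(\theta)$.
Let $\mathcal P$ be a set of $W\ge0$ prime numbers, and let $P\ge1$ be an
upper bound for them. To $\gamma=(\gamma_1,\dots,\gamma_n)\in U^n$ we attach
the $d(W+1)$ points
\[y_{p,\sigma}=(\sigma(\gamma_1)^p,\dots,\sigma(\gamma_n)^p)\in\C^n
\qquad(p\in\{1\}\cup\mathcal P,\ \sigma:K\to\C).\]
The next lemma takes the place of the zero estimate in a transcendence proof.

\begin{lemma}\label{interpol}
Let $n\ge1$ and $L_0\ge2$ be integers with $(L_0/2)^n\ge d^2(W+1)^2$. Take $x$
as in Proposition~\ref{equi} with $B=PL_0$. Then there are $x$-pairs
$(\fp_1,\gamma_1),\dots,(\fp_n,\gamma_n)$ with the following property.
Arbitrary values at the points $y_{p,\sigma}$ can be interpolated by a complex
polynomial of degree less than $L_0$ in each variable.
\end{lemma}

\begin{proof}
Choose the pairs independently at random. We have to show that the unit
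vectors $L_0^{-n/2}(y_{p,\sigma}^a)_a$, with $a\in\{0,\dots,L_0-1\}^n$, are
linearly independent for some choice. The inner product of the vectors with
indices $(p,\sigma)\ne(p',\tau)$ is $\prod_iD(\eta(\gamma_i))$, where
\[D(z)=\frac1{L_0}\sum_{a=0}^{L_0-1}z^a,\qquad
\eta(\gamma)=\sigma(\gamma)^p\tau(\gamma)^{-p'}.\]
For this $\eta$ the difference $k_\sigma-k_{\bar\sigma}$ is $p-p'$ if
$\tau=\sigma$, is $p+p'$ if $\tau=\bar\sigma$, and is $p$ otherwise.
It is never zero. Thus $\eta^j$ is of kind (b) for $0<|j|<L_0$.

On the unit circle we have
$|D(z)|^2=L_0^{-2}\sum_{|j|<L_0}(L_0-|j|)z^j$. So Proposition~\ref{equi} gives
\[\mathbf E\,|D(\eta(\gamma))|^2\le1/L_0+1/B\le2/L_0.\]
By independence, the squared absolute values of the off-diagonal entries of
the Gram matrix have expected sum less than $d^2(W+1)^2(2/L_0)^n\le1$.
For some choice the Gram matrix therefore differs from the identity by a
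matrix of norm less than $1$. Then it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCM} (2)]
Apply Lemma~\ref{interpol} with $W=0$, $P=1$, $L_0=4$ and
$n=\lceil2\log_2d\rceil$. The matrix $(\sigma(\gamma^a))_{\sigma,a}$ has rank
$d$, so the monomials $\gamma^a$ with $0\le a_i\le3$ span $K$. They lie in
$U\cap\prod_i\bar\fp_i^{-3m}$. By Lemma~\ref{disc} and \eqref{xM},
\[\log\Delta-d\log d\le6nm\log(2x)\ll_\theta M\log d.\]
If $\Delta\ge d^{2d}$, the left side is at least $\frac12\log\Delta$.
Now take $m=E(K)$.
\end{proof}

For part (1) we must overcome the term $d\log d$. We use Dobrowolski's
congruence in several variables, due to Amoroso and David \cite{ADa}, in a
determinant like that of Cantor and Straus \cite{CS}.

\begin{lemma}[cf.\ Amoroso and David \cite{ADa}]\label{congr}
Let $p$ be a prime, $\OO_{(p)}=\OO\otimes\Z_{(p)}$ and
$\gamma\in\OO_{(p)}^n$. If $f\in\Z[X_1,\dots,X_n]$ vanishes to order at least
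$T$ at $\gamma$, then $f(\gamma_1^p,\dots,\gamma_n^p)\in p^T\OO_{(p)}$.
\end{lemma}

\begin{proof}
By appending an integral basis to $\gamma$, we may assume that evaluation at
$\gamma$ maps $A=\Z_{(p)}[X_1,\dots,X_n]$ onto $\OO_{(p)}$. Let $\mathcal J$
be the kernel. The rings $A$ and $A/\mathcal J$ are regular, so $\mathcal J$
is locally generated by a regular sequence, and each
$\mathcal J^j/\mathcal J^{j+1}$ is locally free over $A/\mathcal J$
\cite[Theorems 14.2 and 16.2]{Matsumura}. Hence $A/\mathcal J^T$ has no
$\Z$-torsion.

The polynomial $f$ vanishes to order at least $T$ at all conjugates of
$\gamma$. So it lies in $\mathcal J^T\otimes\Q$, and therefore in
$\mathcal J^T$. Finally, every $g\in\mathcal J$ satisfies
$g(\gamma_1^p,\dots,\gamma_n^p)\equiv g(\gamma)^p=0\bmod p\OO_{(p)}$.
\end{proof}

\begin{proposition}\label{propCM}
We have $\log\Delta\ll_\theta\exp(8\sqrt{\log d})\,M$.
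\end{proposition}

\begin{proof}
Put
\[n=\max\{14,\lceil\sqrt{\log_2d}\rceil\},\quad W=L_0=8^n,\quad
L=nL_0,\quad P=W^2.\]
Let $\mathcal P$ consist of the first $W$ primes. They are at most $P$, and
$PL_0=2^{9n}\ll d$. Choose $x$-pairs as in Lemma~\ref{interpol} and put
$\fb=\prod_i\bar\fp_i^m$. Since $x>P$, the ideal $\fb$ is prime to all
$p\in\mathcal P$.

Let $\kappa$ run over the multi-indices in $n$ variables with $|\kappa|<n$.
Their number $R$ is at most $4^n$, so $nR\le W$. Define a $\Z$-linear map $v$
from the integer polynomials of degree less than $L$ in each variable to
$K^{R}\oplus K^W$ by
\[v(X^a)=\Bigl(\bigl(\tbinom a\kappa\gamma^a\bigr)_\kappa,\
\bigl(\gamma^{pa}\bigr)_{p\in\mathcal P}\Bigr).\]
Its image lies in the lattice $\Lambda=\Lambda_1\oplus\Lambda_2$, where
$\Lambda_1=(\fb^{-L})^{\oplus R}$ and
$\Lambda_2=\bigoplus_p\fb^{-pL}$. The first $R$ coordinates of $v(f)$ are
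nonzero multiples of the derivatives of $f$ at $\gamma$ of order less than
$n$.

Applying all embeddings $\sigma$, we regard the $v(X^a)$ as vectors in $\C^S$
with $S=d(R+W)$. We claim that they span $\C^S$. For each point
$y=y_{p,\sigma}$, Lemma~\ref{interpol} gives a polynomial $g$ which is $1$ at
$y$ and $0$ at the other points. The products $g^nf$ with $\deg f<n$ have
degree less than $L$ in each variable. They vanish to order at least $n$ at
the other points, and their derivatives of order less than $n$ at $y$ can be
prescribed freely. This proves the claim.

Choose $S$ independent vectors $v(X^a)$. Let $\Lambda'$ be the sublattice of
$\Lambda$ which they generate, and let $\mathcal D$ be their determinant.
By Lemma~\ref{congr} we have
$\Lambda'\cap\Lambda_2\subseteq\bigoplus_pp^n\fb^{-pL}$.
Since $\prod_pp\ge W!\ge W^{W/2}$, we obtain
\[[\Lambda:\Lambda']\ge[\Lambda_2:\Lambda'\cap\Lambda_2]
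\ge\prod_{p\in\mathcal P}p^{dn}\ge W^{dnW/2}.\]
The entries of the determinant have absolute value at most $L^n$ in $dR$ rows
and absolute value $1$ in the other rows. Hadamard's inequality now yields
\[W^{dnW/2}\,\Delta^{(R+W)/2}\,N\fb^{-L(R+WP)}\le|\mathcal D|
\le S^{S/2}L^{dnR}.\]
We take logarithms and divide by $W$. Using $nR\le W$ and $S\le2dW$ we get
\[\tfrac12\log\Delta+\tfrac12dn\log W\le2LP\log N\fb+d\log(2dWL).\]
As $d\le2^{n^2}$ and $n\ge14$, we have
$2dWL\le2^{n^2+7n}\le2^{3n^2/2}=W^{n/2}$. Therefore
\[\log\Delta\le4LP\log N\fb\le4n^22^{9n}m\log(2x).\]
The assertion follows from \eqref{xM} and $9\sqrt{\log2}<8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCM} (1)]
Take $m=E(K)$ in Proposition~\ref{propCM}. The second assertion follows from
$d\ll\log\Delta$.
\end{proof}

\begin{remark}
Since $m$ is arbitrary, Propositions~\ref{propAb} and \ref{propCM} also bound
torsion uniformly in the degree. For example, under ${\rm H}(\theta)$ there
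is a $c_\theta>0$ such that
\[|\Cl(K)[m]|\le|\Cl(K)|\,(\log\Delta)\,
\Delta^{-c_\theta/(m\exp(8\sqrt{\log d}))}\]
for all $m\ge1$.
\end{remark}

\section{Abelian fields whose Galois group has large rank}\label{secRank}

We now prove Theorem~\ref{mainRank}. Comparing the order of a group with the
exponents of cohomology groups is an idea of Browder \cite{Browder} for group
actions on spaces. For number fields the units are an obstacle, since their
cohomology may have large exponent. We shall use that each character occurs
at most once in the unit group.

Fix a prime $p$ and let $G=C_p^n$ with generators $\sigma_1,\dots,\sigma_n$.
Let $(P_j,\partial_j)$ be the free resolution of $\Z$ over $\Z[G]$ obtained as
the tensor product of the periodic resolutions of the cyclic factors. Thus
$P_0=\Z[G]$, $P_1=\Z[G]^n$ and $\partial_1=(\sigma_1-1,\dots,\sigma_n-1)$,
and $P_2$ has rank $n(n+1)/2$. A map between free modules can be specialized
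at a character of $G$ by applying the character to the entries of its matrix.

\begin{lemma}\label{rankone}
Let $\Gal(K/\Q)=G$, and suppose that $p^e$ kills the $p$-part of $\Cl(K)$.
Put $k=e+6$ and assume $n\ge k$. Then there is a $\Z[G]$-linear map
$\psi:P_2\to P_3$ such that
\[\Psi=p^k\partial_3-\partial_3\psi\partial_3\]
has rank at most $1$ at every character of $G$.
\end{lemma}

\begin{proof}
Let $C_K$ be the id\`ele class group, and $J_0$ the group of id\`eles which are
units at all finite places. We have the exact sequence
\[1\to\OO_K^\times\to J_0\to C_K\to\Cl(K)\to1.\]
By class field theory $H^2(G,C_K)$ is cyclic of order $p^n$. Since $p^e$ kills
$H^2(G,\Cl(K))$, the group $H^2(G,J_0/\OO_K^\times)$ has an element of order
at least $p^{n-e}$. All decomposition groups have order at most $p^3$, so
$p^3$ kills $H^2(G,J_0)$ by Shapiro's lemma. The $p$-part of $\mu(K)$ also has
order at most $p^3$. So with $Y=\OO_K^\times/\mu(K)$, the group $H^3(G,Y)$ has
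an element of order $p^{n-k}$.

Put $\Omega=\partial_3P_3$. By dimension shifting,
$H^3(G,Y)=\hat H^0(G,\Hom(\Omega,Y))$, and $\hat H^0(G,\Hom(\Omega,\Omega))$
is cyclic of order $p^n$, generated by the identity. Let $a:\Omega\to Y$
represent a class of order $p^{n-k}$. By the duality theorem for lattices
\cite[(3.1.2)]{NSW}, the pairing
\[\hat H^0(G,\Hom(\Omega,Y))\times\hat H^0(G,\Hom(Y,\Omega))\to\Z/p^n\Z,
\qquad(a,b)\mapsto\tr(ba),\]
is perfect. So there is a $G$-map $b:Y\to\Omega$ for which the class of $ba$
has order $p^{n-k}$. After multiplying $b$ by an integer, this class is $p^k$.
Then $p^k-ba$ factors through a free $\Z[G]$-module $\mathcal F$.

The map $\Omega\to\mathcal F$ extends to $P_2$, because $P_2/\Omega$ is
$\Z$-free. The map $\mathcal F\to\Omega$ lifts to $P_3$. The composite
$\psi:P_2\to P_3$ satisfies $\Psi=ba\partial_3$. So $\Psi$ factors through
$Y$. By Dirichlet's unit theorem $Y\otimes\C$ is contained in the regular
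representation, which gives the bound on the rank.
\end{proof}

The next lemma is a known variant of Chevalley's theorem (cf.\ \cite{BS}).

\begin{lemma}\label{Chevalley}
Let $f_1,\dots,f_N\in\Z[x_1,\dots,x_l]$ have degree at most $D$ and no constant
term. If $l>ND(p^t-1)$, then they have a common zero modulo $p^t$ in
$\{0,1\}^l\setminus\{0\}$.
\end{lemma}

\begin{proof}
The polynomial $f=\prod_j\binom{f_j-1}{p^t-1}$ has degree less than $l$. So
the sum of $(-1)^{x_1+\dots+x_l}f(x)$ over $\{0,1\}^l$ vanishes. By Lucas'
theorem the integer $f(x)$ is prime to $p$ exactly when $x$ is a common zero
modulo $p^t$. Hence $x=0$ is not the only one.
\end{proof}

\begin{proposition}\label{obstruction}
Let $k\ge0$ and $t=2k+5$. If a map $\psi$ as in Lemma~\ref{rankone} exists,
then $n<t+t^5p^{2t+2}$.
\end{proposition}

\begin{proof}
Suppose not. Write $G=A\times A'$, where $A=\langle\sigma_1,\dots,\sigma_t
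\rangle$ and $A'$ is generated by the other $l\ge t^5p^{2t+2}$ generators.
Then $P=P^A\otimes P^{A'}$, with
$\partial(y\otimes z)=\partial y\otimes z+(-1)^{\deg y}y\otimes\partial z$.
Let $\zeta$ be a primitive $p$-th root of unity and put
$\mathcal R=\Z_p[\zeta]$.

\smallskip
\noindent Step 1: choice of a character of $A'$.
Let $\rho:P_{j+1}\to P_j^A\otimes\Z[A']$ be the projection to
$P_j^A\otimes P_1^{A'}$ followed by $1\otimes\partial_1$. Then
$\rho\partial=\partial\rho$. Consider the map
\[\Phi:P_2^A\to P_2^A\otimes\Z[A'],\qquad y\mapsto\rho\psi(y\otimes1).\]
Its matrix has at most $t^4$ entries. Each has the form
$\sum_{\sigma\in A}\sigma f_\sigma$ with all $f_\sigma$ in the augmentation
ideal of $\Z[A']$.

For $x\in\{0,1\}^l$ let $\epsilon_x$ be the character of $A'$ which sends the
$i$-th generator to $\zeta^{x_i}$. Its value at a fixed element of $A'$ has the
form $\prod_i(1+(\zeta^{b_i}-1)x_i)$. Modulo $p^t$ this is a polynomial in $x$
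of degree less than $(p-1)t$. So the $p-1$ coordinates of
$\epsilon_x(f_\sigma)\in\Z[\zeta]$ are given modulo $p^t$ by integer
polynomials of such degree without constant term. We apply
Lemma~\ref{Chevalley} with $N\le t^4p^t(p-1)$ and $D=(p-1)t$. It gives
$x\ne0$ such that $\Phi$ specialized at $\epsilon_x$ is zero modulo $p^t$.

From now on all maps are specialized at $\epsilon_x$. They are then maps of
free $\mathcal R[A]$-modules.

\smallskip
\noindent Step 2: lowering the degree by one.
The map $\partial_1$ of $P^{A'}$ has become $(\zeta-1)(x_1,\dots,x_l)$.
Hence $\rho_0=\rho/(\zeta-1)$ is integral. Choose $i$ with $x_i=1$, let $z_i$
be the $i$-th basis vector of $P_1^{A'}$, and put $\iota(y)=y\otimes z_i$.
Then $\rho_0\iota$ is the identity, and for $y\in P_2^A$ we have
$\partial\iota y=\iota\partial y+(\zeta-1)y\otimes1$.
Let $\partial_1,\partial_2$ now denote the maps of $P^A$. We obtain
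\[\rho_0\Psi\iota=Q\partial_2-\partial_2\Phi,\qquad\text{where }
Q=p^k-\partial_2\rho_0\psi\iota:P_1^A\to P_1^A.\]
The left side has rank at most $1$ at every character of $A$, and
$\Phi\equiv0\bmod p^t$. Therefore
\begin{equation}\label{minors}
\textstyle\bigwedge^2(Q\partial_2)\equiv0\bmod p^t
\quad\text{at every character of $A$.}
\end{equation}

\smallskip
\noindent Step 3: a trace computation.
Let $\Theta$ be the diagonal $t\times t$ matrix with entries
$p-(1+\sigma_j+\dots+\sigma_j^{p-1})$. It vanishes at the trivial character
and satisfies $\partial_1\Theta=p\partial_1$. Put $Q'=p\Theta Q$ and
$\lambda=p^{k+2}$, so that $\partial_1Q'=\lambda\partial_1$. Define
\[g=\lambda^2-\lambda\tr Q'+\tr\textstyle\bigwedge^2Q'\in\mathcal R[A].\]
Its value at the trivial character is $\lambda^2$.

Now specialize at a character $\chi\ne1$ of $A$. The kernel $Z$ of
$\partial_1$ is a direct summand of $\mathcal R^t$ of corank $1$. It is stable
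under $Q'$, and $Q'$ acts on the quotient as $\lambda$. It follows that
$\chi(g)=\tr\bigwedge^2(Q'|_Z)$.
The homology group $Z/{\rm im}\,\partial_2$ is killed by $\chi(\sigma)-1$ for
every $\sigma\in A$, hence by $p$. So the map $p:Z\to\mathcal R^t$ factors
through $\partial_2$, and $Q'|_Z$ factors through $Q\partial_2$.
By \eqref{minors} we get $\chi(g)\equiv0\bmod p^t$.

The sum of $\chi(g)$ over all characters of $A$ lies in $p^t\mathcal R$, since
$|A|=p^t$. Hence $p^t$ divides $\lambda^2=p^{2k+4}$. This contradicts
$t=2k+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainRank}]
(1) Let $K'$ be the subfield of $K$ fixed by the $p$-th powers in
$\Gal(K/\Q)$, so that $\Gal(K'/\Q)\simeq C_p^n$. The inertia groups of the
finite primes generate $\Gal(K/\Q)$, so their $p$-th powers generate
$\Gal(K/K')$. Hence $K/K'$ has no nontrivial unramified subextension, and the
norm map $\Cl(K)\to\Cl(K')$ is surjective \cite[Theorem 10.1]{Washington}.
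We may assume $n\ge e+6$. Now apply Lemma~\ref{rankone} and
Proposition~\ref{obstruction} to $K'$.

(2) The number $\nu(K)$ is the largest of the $p$-ranks $n$. If $e\ge1$, then
(1) gives $n\ll e^5p^{4e+36}\ll p^{41e}\le E(K)^{41}$. If $e=0$ and $p=2$,
then (1) gives $n\ll1$. If $e=0$ and $p$ is odd, then the narrow class number
of $K'$ is prime to $p$, and $n\le3$ by Fr\"ohlich's theorem.

(3) For $p=2$, part (1) gives $n\ll(e+1)^52^{4e}\ll2^{5e}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amoroso} F. Amoroso, \emph{Une minoration pour l'exposant du groupe
de classes d'id\'eaux}, Acta Arith. 115 (2004), 59--69.

\bibitem{ADa} F. Amoroso and S. David, \emph{Le probl\`eme de Lehmer en
dimension sup\'erieure}, J. Reine Angew. Math. 513 (1999), 145--179.

\bibitem{ADZ} F. Amoroso, S. David and U. Zannier, \emph{On fields with
Property (B)}, Proc. Amer. Math. Soc. 142 (2014), 1893--1910.

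\bibitem{AD00} F. Amoroso and R. Dvornicich, \emph{A lower bound for the
height in abelian extensions}, J. Number Theory 80 (2000), 260--272.

\bibitem{AD03} F. Amoroso and R. Dvornicich, \emph{Lower bounds for the height
and size of the ideal class group in CM-fields}, Monatsh. Math. 138 (2003),
85--94.

\bibitem{BS} R. C. Baker and W. M. Schmidt, \emph{Diophantine problems in
variables restricted to the values 0 and 1}, J. Number Theory 12 (1980),
460--486.

\bibitem{BK} D. W. Boyd and H. Kisilevsky, \emph{On the exponent of the ideal
class groups of complex quadratic fields}, Proc. Amer. Math. Soc. 31 (1972),
433--436.

\bibitem{Browder} W. Browder, \emph{Cohomology and group actions}, Invent.
Math. 71 (1983), 599--607.

\bibitem{CS} D. C. Cantor and E. G. Straus, \emph{On a conjecture of
D. H. Lehmer}, Acta Arith. 42 (1982), 97--100.

\bibitem{Cornell} G. Cornell, \emph{Exponential growth of the $l$-rank of the
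class group of the maximal real subfield of cyclotomic fields}, Bull. Amer.
Math. Soc. 8 (1983), 55--58.

\bibitem{EKN} A.-S. Elsenhans, J. Kl\"uners and F. Nicolae, \emph{Imaginary
quadratic number fields with class groups of small exponent},
arXiv:1803.02056.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the
quasi-Riemann hypothesis to class groups and small generators of number
fields}, arXiv:2610.18491.

\bibitem{Froehlich} A. Fr\"ohlich, \emph{Central extensions, Galois groups,
and ideal class groups of number fields}, Contemp. Math. 24, Amer. Math. Soc.,
1983.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer.
Math. Soc., 2004.

\bibitem{KK} J. Kl\"uners and T. Komatsu, \emph{Imaginary multiquadratic
number fields with class group of exponent $3$ and $5$}, arXiv preprint, 2020.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over
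number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{LO} S. Louboutin and R. Okazaki, \emph{Exponents of the ideal class
groups of CM number fields}, Math. Z. 243 (2003), 155--159.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free
Half-Plane $\Rea s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{Silverman} J. H. Silverman, \emph{Lower bounds for height functions},
Duke Math. J. 51 (1984), 395--403.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic
fields}, 2nd ed., Springer, 1997.

\bibitem{Weinberger} P. J. Weinberger, \emph{Exponents of the class groups of
complex quadratic fields}, Acta Arith. 22 (1973), 117--124.

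\bibitem{Yamamura} K. Yamamura, \emph{The determination of the imaginary
abelian number fields with class number one}, Math. Comp. 62 (1994), 899--921.

\end{thebibliography}

\end{document}
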